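\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\sell}{s\ell}
\newcommand{\Hm}[1]{\operatorname{H}^0_{\mathfrak m}(#1)}
\def\ls{\leqslant}
\def\gs{\geqslant}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\NN{\mathbb N}
\def\RR{\mathbb R}
\def\I{\mathcal I}

\begin{document}

\title[A short proof of the Dao--Monta\~no bounds]{Symbolic Analytic Spread: A Short Proof of the Dao--Monta\~no Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


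\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $R$, and let $I_n\supseteq I^n$ be ideals with $\depth R/I_n\gs \dim(I_n/I^n)-1$. Dao and Monta\~no proved that the number of generators of $I_n$ is $O(n^{\ell(I)})$, where $\ell(I)$ is the analytic spread, provided $R$ is analytically unramified and formally equidimensional. We give a short elementary proof that needs neither hypothesis on $R$. The same computation yields their second main theorem, and a Burch-type inequality for the symbolic powers of ideals of dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

The number of generators of the powers of an ideal $I$ in a Noetherian local ring $R$ is governed by the analytic spread $\ell(I)$. Its counterpart for the symbolic powers $I^{(n)}$, the \emph{symbolic analytic spread} $\sell(I)$, is much harder to control, because the symbolic Rees algebra need not be Noetherian. Dutta \cite{Dutta} bounded it, under mild hypotheses, when $\dim R/I\ls 2$. Dao and Monta\~no \cite{DM} reached $\dim R/I\ls 3$ through a theorem on arbitrary systems of ideals $I_n\supseteq I^n$. Their result \cite[Theorem 3.5]{DM} says that if $R$ is analytically unramified and formally equidimensional, and $\depth R/I_n\gs\dim(I_n/I^n)-1$ for $n\gg0$, then $\mu(I_n)=O(n^{\ell(I)})$.

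More recently, Monta\~no \cite{Mon} used degree bounds for Gr\"obner bases to show that $\sell(I)$ is always finite over rings essentially of finite type over a field; that method does not give the exponent $\ell(I)$. Related bounds, based on filtration theorems, appear in work of Chen \cite{Chen} and of Hochster and Chen \cite{HC}, whose full texts we have not been able to consult. The only earlier proof of \cite[Theorem 3.5]{DM} known to us is the original one.

In this note we give a simpler proof, valid over every Noetherian local ring (Theorem \ref{main}). The original argument cuts $I_n/I^n$ down to dimension one by a generic superficial sequence. It then has to estimate both a multiplicity and a local cohomology module. The first estimate uses the associativity formula and Brodmann's theorem on associated primes. Both use a growth lemma that rests on McAdam's theorem, on Rees's finiteness theorem for integral closures of powers, and on a bound of Katz and Validashti. We cut once more, down to dimension zero. No multiplicity is then left, and the theorem reduces to the inequality
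\[
\mu(I_n)\ls \mu(I^nS)+\lambda\big(\Hm{S/I^nS}\big)
\]
for one of finitely many fixed quotients $S$ of the completion of $R$. The growth of the right side is read off from a Hilbert function. None of the results just listed is needed. Since $S$ has small dimension, the second main theorem of \cite{DM}, which has a separate proof there, follows as well (Corollary \ref{second}).

The ingredients have precedents. Cutting by elements that are regular on all the $R/I_n$ comes from \cite{DM}, and the use of countable prime avoidance to find them comes from the proof of \cite[Theorem 3.11]{DM}, which was modeled on \cite{Dutta}. For $\fm$-primary ideals, the inequality above is essentially Watanabe's \cite[Theorem 1]{Wat}. Gottlieb \cite{Got} obtained a bound of the same kind for ideals $K$ with $\depth R/K\gs\dim R-1$. The argument for Lemma \ref{growth} is the standard comparison between the $\varepsilon$-multiplicity and the $j$-multiplicity; see \cite{AM,UV}. Our contribution is the observation that Watanabe's inequality, with colength replaced by the length of local cohomology, gives the theorem directly. We prove all of these ingredients below.

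\section{Notation and preliminary results}

Throughout, $(R,\fm)$ is a Noetherian local ring of dimension $d$ and $I$ is a proper ideal. The letter $M$ denotes a finitely generated $R$-module, $\mu(M)$ its minimal number of generators, and $\lambda(M)$ its length. We set $\depth 0=\infty$ and $\dim 0=-1$.

The \emph{analytic spread} of $I$ is $\ell(I)=\dim\bigoplus_{n\gs0}I^n/\fm I^n$. Thus $\mu(I^n)=O(n^{\ell(I)-1})$. The analytic spread is at most the dimension of the ring \cite[5.1.6]{HS}, and the fiber ring of $I$ maps onto that of $IS$ for every nonzero quotient ring $S$ of $R$. Hence
\begin{equation}\label{spread}
\ell(IS)\ls\min\{\ell(I),\dim S\}.
\end{equation}
A \emph{system of ideals} is any sequence $\I=\{I_n\}_{n\in\NN}$ of ideals of $R$. As in \cite{DM,Mon}, we put
\[
\ell(\I)=\inf\{t\in\RR\mid \mu(I_n)=O(n^{t-1})\}.
\]
We write $\sell(I)$ for this number when $I_n=I^{(n)}=\bigcap_{\fp\in\Min(I)}(I^nR_\fp\cap R)$.

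Let $\Hm{M}$ be the largest submodule of $M$ of finite length, and set $h(M)=\lambda(\Hm{M})$. For a submodule $N\subseteq M$ we have
\begin{equation}\label{additive}
h(M)\ls h(N)+h(M/N),\quad\text{with equality if }\lambda(N)<\infty.
\end{equation}

An element $x\in\fm$ is \emph{filter-regular} on $M$ if it lies in no prime of $\Ass M\setminus\{\fm\}$; equivalently, if it is a nonzerodivisor on $M/\Hm{M}$. A sequence $x_1,x_2,\ldots$ is filter-regular on $M$ if each $x_i$ is filter-regular on $M/(x_1,\ldots,x_{i-1})M$. A filter-regular element is a nonzerodivisor when the depth is positive, and it lowers the dimension when the dimension is positive. So for such a sequence:
\begin{enumerate}
\item[(a)] $x_1,\ldots,x_s$ is a regular sequence on $M$ if $M\neq0$ and $s\ls\depth M$;
\item[(b)] $\dim M/(x_1,\ldots,x_t)M\ls\max\{\dim M-t,0\}$ for every $t$.
\end{enumerate}

We need the following form of countable prime avoidance \cite[Lemma 3]{Burch}.

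\begin{lemma}\label{avoid}
If $R$ is complete, then any countable family of finitely generated $R$-modules has a common filter-regular sequence $x_1,x_2,\ldots$.
\end{lemma}

\begin{proof}
Choosing the $x_i$ one at a time, it is enough to find $x\in\fm$ outside given primes $\fp_1,\fp_2,\ldots\neq\fm$. Start with $y_0=0$ and $e_0=1$. For $i\gs1$, pick $y_i\in y_{i-1}+\fm^{e_{i-1}}$ outside $\fp_i$, which is possible as $\fm^{e_{i-1}}\not\subseteq\fp_i$. By Krull's intersection theorem, pick $e_i>e_{i-1}$ with $y_i\notin\fp_i+\fm^{e_i}$. Then $x=\lim y_i$ lies in $y_i+\fm^{e_i}$ for all $i\gs0$, so $x\in\fm$ and $x$ avoids every $\fp_i$.
\end{proof}

\section{Main results}

We first determine how many generators an ideal can lose modulo one element.

\begin{prop}\label{cut}
Let $K$ be an ideal, let $x$ be filter-regular on $R/K$, and set $S=R/(x)$. Then
\[
\mu(K)\ls\mu(KS)+h(S/KS).
\]
If $x$ is a nonzerodivisor on $R/K$, then $\mu(K)=\mu(KS)$.
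\end{prop}

\begin{proof}
Since $K\cap(x)=x(K:x)$, there is an exact sequence
\[
(K:x)/K\xrightarrow{\ x\ }K/xK\longrightarrow KS\longrightarrow0.
\]
As $\mu(K/xK)=\mu(K)$, this gives the second claim and reduces the first to $\lambda((K:x)/K)\ls h(S/KS)$.

Set $M=R/K$ and $H=\Hm{M}$. Because $x$ is a nonzerodivisor on $M/H$, we have $(K:x)/K=0:_Hx$, and $H/xH$ embeds in $M/xM=S/KS$. Because $H$ has finite length, $\lambda(0:_Hx)=\lambda(H/xH)\ls h(S/KS)$.
\end{proof}

The only asymptotic input is the next lemma.

\begin{lemma}\label{growth}
We have $h(R/I^n)=O(n^{\ell(I)})$.
\end{lemma}

\begin{proof}
Let $G=\bigoplus_{j\gs0}I^j/I^{j+1}$. The homogeneous ideal $\bigoplus_j\Hm{I^j/I^{j+1}}$ of $G$ is finitely generated, so it is killed by some $\fm^c$ with $c\gs1$. It is therefore a finite graded module over $G/\fm^cG$, a standard graded algebra of dimension $\ell(I)$ over an Artinian local ring. By the theorem on Hilbert polynomials \cite[4.1.3]{BH}, the sum of the lengths of its first $n$ components is $O(n^{\ell(I)})$. Now \eqref{additive} gives
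\[
h(R/I^n)\ls\sum_{j<n}h(I^j/I^{j+1})=O(n^{\ell(I)}).\qedhere
\]
\end{proof}

Part (1) of the following theorem is \cite[Theorem 3.5]{DM}, with the hypotheses on the ring removed.

\begin{thm}\label{main}
Let $R$ be any Noetherian local ring, and let $\I=\{I_n\}_{n\in\NN}$ be a system of ideals with $I^n\subseteq I_n$ for all $n$ and
\[
\depth R/I_n\gs\dim(I_n/I^n)-1\quad\text{for }n\gg0.
\]
Then:
\begin{enumerate}
\item $\mu(I_n)=O(n^{\ell(I)})$; in particular, $\ell(\I)\ls\ell(I)+1$.
\item $\ell(\I)\ls\max\{d-\delta,1\}$, where $\delta=\liminf_{n\to\infty}\depth R/I_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Completion preserves numbers of generators, depth, dimension, and analytic spread, so we may assume $R$ is complete. By Lemma \ref{avoid}, choose $x_1,x_2,\ldots$ filter-regular on $R$, on every $R/I_n$, and on every $I_n/I^n$. Set $R_i=R/(x_1,\ldots,x_i)$.

We may ignore those $n$ with $I_n=R$. For the others, $\depth R/I_n$ takes one of the finitely many values $0,\ldots,d$. So we fix $s$, consider only the large $n$ with $\depth R/I_n=s$, and set $S=R_{s+1}$. Note that $S$ does not depend on $n$.

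By (a), the sequence $x_1,\ldots,x_s$ is regular on $R/I_n$. By hypothesis $\dim I_n/I^n\ls s+1$, so by (b) the module $(I_n/I^n)\otimes_RS$ has finite length, and hence so does its quotient $I_nS/I^nS$. Therefore
\begin{align*}
\mu(I_n)&=\mu(I_nR_s)&&\text{by Proposition \ref{cut}, $s$ times,}\\
&\ls\mu(I_nS)+h(S/I_nS)&&\text{by Proposition \ref{cut} for }x_{s+1},\\
&\ls\mu(I^nS)+\lambda(I_nS/I^nS)+h(S/I_nS)\\
&=\mu(I^nS)+h(S/I^nS)&&\text{by \eqref{additive},}\\
&=O(n^{\ell(IS)})&&\text{by Lemma \ref{growth} for }S.
\end{align*}
By \eqref{spread} we have $\ell(IS)\ls\ell(I)$, which proves (1). By \eqref{spread} and (b) we also have $\ell(IS)\ls\dim S\ls\max\{d-s-1,0\}$. This proves (2), since a value $s$ that occurs for infinitely many $n$ satisfies $s\gs\delta$.
\end{proof}

\begin{remark}
When $\ell(I)<d$, the growth lemma \cite[Lemma 3.4]{DM} gives an exponent one smaller than Lemma \ref{growth} does. That refinement uses integral closures and the hypotheses on $R$, and the proof above shows that the theorem does not need it.
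\end{remark}

Both bounds in Theorem \ref{main} are attained, and the depth condition cannot be weakened.

\begin{example}\label{sharp}
Let $R=k[[X_1,\ldots,X_d]]$ with $k$ a field, and let $1\ls c<b\ls d$. Take $I=(X_1,\ldots,X_c)$ and $I_n=(X_1,\ldots,X_b)^n$. Then $\ell(I)=c$ and $\ell(\I)=b$, while $\depth R/I_n=d-b$ and $\dim I_n/I^n=d-c$ for $n\gs1$. For $b=c+1$ the theorem applies, and both bounds on $\ell(\I)$ are equalities. For $b=c+2$ the depth condition fails by one, and $\ell(\I)=\ell(I)+2$.
\end{example}

We next recover the second main theorem of Dao and Monta\~no \cite[Theorem 3.11]{DM}. Their statement also assumes $\depth R\gs r$ in (1), and assumes $\depth R\gs r+1$ in place of $d>r$ in (2).

\begin{cor}\label{second}
Let $r=\dim R/I$, and let $\I$ be a system of ideals with $I^n\subseteq I_n$ for all $n$.
\begin{enumerate}
\item If $\depth R/I_n\gs r-1$ for $n\gg0$, then $\ell(\I)\ls d-r+1$.
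\item If $d>r$ and $\depth R/I_n\gs r$ for $n\gg0$, then $\ell(\I)\ls d-r$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\dim I_n/I^n\ls r$, Theorem \ref{main}(2) applies, with $\delta\gs r-1$ and $\delta\gs r$ respectively.
\end{proof}

For symbolic powers we obtain \cite[Corollary 3.6]{DM} over any Noetherian local ring. For the same ideals, provided $\dim R/I<d$, we also obtain the inequalities proposed in \cite[Conjecture 5.1 and Question 5.3]{DM}.

\begin{cor}\label{symbolic}
Let $r=\dim R/I$ and assume $\depth R/I^{(n)}\gs r-2$ for $n\gg0$, as is always the case when $r\ls3$. Then $\sell(I)\ls\ell(I)+1$. If moreover $r<d$, then
\[
\sell(I)+\liminf_{n\to\infty}\depth R/I^{(n)}\ls d.
\]
\end{cor}

\begin{proof}
The module $I^{(n)}/I^n$ is killed by $I^n$ and vanishes at the minimal primes of $I$, so its dimension is at most $r-1$. Thus Theorem \ref{main} applies, and $\delta\ls r$. Finally, if $r\gs1$ then $\fm$ is not associated to $R/I^{(n)}$, so $\depth R/I^{(n)}\gs1$. Hence the depth assumption holds whenever $r\ls3$.
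\end{proof}

\section{An open question}

The proof of Theorem \ref{main} allows exactly one cut by an element that may be a zerodivisor on the current quotient of $R/I_n$. By Example \ref{sharp}, a second such cut is not possible for general systems, so going further would require special properties of symbolic powers. The first case that Corollary \ref{symbolic} does not cover has $\dim R/I=4$ and $\depth R/I^{(n)}=1$ for infinitely many $n$.

\begin{question}
Let $\fp$ be a prime ideal of a regular local ring $R$ with $\dim R/\fp=4$. Is $\sell(\fp)\ls\ell(\fp)+1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} R. Achilles and M. Manaresi, \emph{Multiplicity for ideals of maximal analytic spread and intersection theory}, J. Math. Kyoto Univ. \textbf{33} (1993), 1029--1046.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{Burch} L. Burch, \emph{Codimension and analytic spread}, Proc. Cambridge Philos. Soc. \textbf{72} (1972), 369--373.

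\bibitem{Chen} Y. Chen, \emph{Filtration theorems and bounding generators of symbolic multi-powers}, Ph.D. thesis, University of Michigan, 2019.

\bibitem{DM} H. Dao and J. Monta\~no, \emph{Symbolic analytic spread: upper bounds and applications}, J. Inst. Math. Jussieu \textbf{20} (2021). Statement numbers refer to arXiv:1907.07081.

\bibitem{Dutta} S. P. Dutta, \emph{Symbolic powers, intersection multiplicity, and asymptotic behaviour of Tor}, J. London Math. Soc. (2) \textbf{28} (1983), 261--281.

\bibitem{Got} C. Gottlieb, \emph{Bounding the number of generators for a class of ideals in local rings}, Comm. Algebra \textbf{23} (1995), 1499--1502.

\bibitem{HC} M. Hochster and Y. Chen, \emph{Filtration theorems, Hilbert functions, and generic freeness}, arXiv:2610.41200 (2026).

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

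\bibitem{Mon} J. Monta\~no, \emph{The symbolic and divisorial analytic spreads are finite}, arXiv:2608.31155 (2026).

\bibitem{UV} B. Ulrich and J. Validashti, \emph{Numerical criteria for integral dependence}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 95--102.

\bibitem{Wat} J. Watanabe, \emph{$\fm$-full ideals}, Nagoya Math. J. \textbf{106} (1987), 101--111.

\end{thebibliography}

\end{document}
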